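\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\XM{\mathcal{X}_M}
\def\XL{\mathcal{X}_\Lambda}
\def\XJ{\mathcal{X}_J}
\def\XI{\mathcal{X}_I}
\def\D{\mathcal{D}}
\def\Lop{\mathcal{L}}
\def\Jop{\mathcal{J}}
\def\LF{\mathcal{LF}}
\def\taw{\tau_{\mathrm{AW}}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large deviation principle\\ for estimates of rate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate function in Cram\'er's theorem can be estimated from data by
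taking the convex conjugate of the logarithm of the empirical moment
generating function. Duffy and Williamson showed that these random
functions satisfy a Large Deviation Principle (LDP) in the Attouch-Wets
topology, whatever the law of the increments.

We give a short proof of their theorem in full. The rate function is
written down at the outset as an infimum of relative entropies. The
upper bound then follows from Sanov's theorem and Markov's inequality,
and the lower bound from the law of large numbers and one explicit
perturbation of the sampling law.
\end{abstract}

\section{Introduction}

Large deviation theory \cite{DZ} expresses the rarity of an event
through a rate function. When no model is available, that function has
to be inferred from observations, and one would like to know how
unlikely it is that the inference goes wrong.

Let $X_1,X_2,\ldots$ be i.i.d.\ real random variables with law $\mu$.
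Their Moment Generating Function (MGF), Cumulant Generating Function
(CGF), effective bandwidth and Cram\'er rate function have the natural
estimates
\begin{align}
\label{eq:est}
M_n(\theta)=\frac1n\sum_{i=1}^n e^{\theta X_i},\quad
\Lambda_n=\log M_n,\quad
J_n(\theta)=\frac{\Lambda_n(\theta)}{\theta},\quad
I_n(x)=\sup_{\theta\in\R}\,(\theta x-\Lambda_n(\theta)).
\end{align}
Estimates of this kind were proposed for teletraffic by Duffield et al.\
\cite{Duffield}, and $J_n$ is known in statistical mechanics as
Jarzynski's estimator \cite{Jarzynski}. Duffy and Metcalfe \cite{DMet}
obtained a LDP for $\{I_n\}$ when the increments are bounded. The
unbounded case was raised by Duffy and Meyn \cite{DMeyn}, and Duffy and
Williamson \cite[Theorem 3.1]{DW} proved the LDP for all four sequences
with no assumption on $\mu$.

The difficulty is that a vanishing fraction of very large observations
can make $M_n$ explode on a half-line without changing the weak limit of
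the empirical measure. The map from measures to MGFs is therefore
discontinuous, and the contraction principle cannot be applied to
Sanov's theorem. The proof in \cite{DW}, which is the only one we know
of, classifies the limits of MGFs in a larger space and constructs a
local convex base for the topology. Super-additivity then yields a LDP
with an unspecified rate function. That function is shown to be convex
and is identified by a second series of arguments, ending in a cycle of
five equivalences.

Here we start from a formula for the rate function, equation
\eqref{eq:rate}, and check the two bounds. This removes the larger
space, the convex base, super-additivity and the separate identification
of the rate. Two facts carry the proof. If measures converge weakly,
then their MGFs can misbehave only by losing part of the effective
domain (Lemma \ref{lem:limits}). Such a loss is super-exponentially
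unlikely inside a certain interval $\Gamma$, and costs nothing outside
it (Lemmas \ref{lem:K} and \ref{lem:kappa}).

Several ideas are due to Duffy and Williamson, although none of their
results is assumed. They found the critical interval and its description
by exponential moments of $e^{\gamma X_1}$ \cite[Lemma 5.2 and Corollary
5.1]{DW}. Discretizing the tail, placing mass on a sparse part of it,
and shrinking a domain by mixing all appear in their Lemmas 5.1 and 5.2
and the proofs of these. They use Sanov's theorem in identifying the
rate, and our Lemma \ref{lem:limits} is a variant of the tight case of
their Proposition 4.1. The change of measure in the lower bound is the
classical one. Lemma \ref{lem:slln} is an epigraphical law of large
numbers of the kind in \cite{KW,Hess}, which \cite{KCH} applies to
empirical MGFs of compactly supported laws. For the part that
exponential moments play in strengthenings of Sanov's theorem, see
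Schied \cite{Schied} and L\'eonard and Najim \cite{LN}. We do not
revisit the application to Loynes' exponent that is given in \cite{DW}.

\section{The topological setup}
\label{sec:setup}

Random elements $\{Y_n\}$ satisfy the LDP with rate function $I$ if
$I\geq0$ is lower semi-continuous (lsc) with compact level sets and
\begin{align*}
\liminf_{n\to\infty}\frac1n\log P(Y_n\in G)\geq-\inf_G I,
\qquad
\limsup_{n\to\infty}\frac1n\log P(Y_n\in F)\leq-\inf_F I
\end{align*}
for every open $G$ and closed $F$.

All measures below are probability measures, and they carry the weak
topology. We write $f_\nu(\theta)=\int e^{\theta x}\,\nu(dx)$ for the MGF
of $\nu$ and $\D_f=\{\theta:f(\theta)<\infty\}$ for the effective domain
of $f$. Thus $M_n=f_{L_n}$, where $L_n$ is the empirical measure of
$X_1,\ldots,X_n$. Intervals $[\alpha,\beta]$ may have infinite endpoints
and are always understood as subsets of $\R$.

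\begin{definition}
A convex lsc function $f:\R\to(0,\infty]$ with $f(0)<\infty$ is a
\emph{restriction} of $f_\nu$ if $f=f_\nu$ on $\D_f$. If in addition $f$
is not a MGF, then it \emph{mimics} $f_\nu$. The set of all restrictions
of MGFs is denoted $\XM$.
\end{definition}

Every MGF is a restriction of itself, and a restriction $f$ of $f_\nu$
has $f(0)=1$ and $f\geq f_\nu$. Any convex lsc $f:\R\to(-\infty,\infty]$
that is finite at $0$ satisfies
\begin{align}
\label{eq:radial}
\lim_{t\uparrow1}f(t\theta)=f(\theta)\quad\text{for all }\theta\in\R,
\end{align}
with convexity giving one inequality and semi-continuity the other. In
particular, \emph{a restriction $f$ of $f_\nu$ equals $f_\nu$ on the
closure $\overline{\D_f}$}.

\begin{definition}
Let $\Lop(f)=\log f$ and $\LF(g)(x)=\sup_\theta(\theta x-g(\theta))$. Let
$\Jop(g)(\theta)=g(\theta)/\theta$ for $\theta\neq0$, and let
$\Jop(g)(0)$ be the limit inferior of these values as $\theta\to0$. Set
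$\XL=\Lop(\XM)$, $\XJ=\Jop(\XL)$ and $\XI=\LF(\XL)$.
\end{definition}

These are the four spaces of \cite{DW}. In each, a function is
identified with the closure of its epigraph in $\R^2$. The Attouch-Wets
topology $\taw$ is the metrizable topology in which the distance
functions of these sets converge uniformly on bounded sets. In finite
dimensions this is epi-convergence \cite[Theorems 4.35 and 4.36,
Proposition 7.2]{RW}: for $f$ lsc, $f_n\to f$ if and only if, at every
$\theta\in\R$,
\begin{itemize}
\item[(E1)] $\liminf_n f_n(\theta_n)\geq f(\theta)$ for every sequence
$\theta_n\to\theta$;
\item[(E2)] $\limsup_n f_n(\theta_n)\leq f(\theta)$ for some sequence
$\theta_n\to\theta$.
\end{itemize}
A limit that is not lsc is replaced here by its lsc regularization. By a
diagonal argument, (E2) holds at $\theta$ whenever
\begin{align}
\label{eq:diag}
\lim_{k}\lim_{n}f_n(s_k)=f(\theta)\quad\text{for some sequence }s_k\to\theta.
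\end{align}
The estimate $M_n$ depends continuously on $(X_1,\ldots,X_n)$, since
locally uniform convergence of continuous functions implies (E1) and
(E2). It is therefore Borel measurable.

We use three textbook facts about convex lsc functions
$\R\to(-\infty,\infty]$ that are not identically $+\infty$.
\begin{itemize}
\item[(T1)] A sequence of non-negative such functions with $f_n(0)=1$
has a subsequence that converges to such a function
\cite[Proposition 7.4, Theorems 7.6 and 7.17]{RW}.
\item[(T2)] If $f_n\to f$, then $f_n(\theta)\to f(\theta)$ at every
$\theta$ that is not an endpoint of $\D_f$ \cite[Theorem 7.17]{RW}. When
$\D_f$ is a single point this is just (E1).
\item[(T3)] The transform $\LF$ is an involution and is continuous
\cite[Theorems 11.1 and 11.34]{RW}.
\end{itemize}

\section{Statement of Main Results}
\label{sec:main}

The relative entropy $H(\nu|\mu)$ is $\int\log(d\nu/d\mu)\,d\nu$ if
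$\nu\ll\mu$, and is $+\infty$ otherwise. Put
\begin{align*}
\Gamma=\left\{\gamma\in\R:
E\exp\left(\lambda e^{\gamma X_1}\right)<\infty
\text{ for some }\lambda>0\right\}.
\end{align*}
This is an interval containing $0$, because
$e^{t\gamma x}\leq1+e^{\gamma x}$ for $t\in[0,1]$. For $f\in\XM$ define
\begin{align}
\label{eq:rate}
I_M(f)=\inf\left\{H(\nu|\mu): f=f_\nu\text{ on }\D_f\cup\Gamma\right\},
\end{align}
with $\inf\emptyset=+\infty$. The following is \cite[Theorem 3.1]{DW},
with the formula \eqref{eq:rate} added.

\begin{theorem}[LDP for the four estimators]
\label{thm:main}
Let $\mu$ be any law on $\R$ and give each space the topology $\taw$.
\begin{enumerate}
\item $\{M_n\}$ satisfies the LDP in $\XM$ with the rate function $I_M$
of \eqref{eq:rate}. This function is convex and has the following values.
\begin{enumerate}[(a)]
\item If $f_\nu$ is finite on a non-empty open interval, then
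$I_M(f_\nu)=H(\nu|\mu)$.
\item If $\D_f=\{0\}$, then $I_M(f)=\inf\{H(\nu|\mu):f_\nu=f\}$.
\item Suppose that $f$ mimics $f_\nu$. If some MGF $g$ has
$\overline{\D_g}=\overline{\D_f}$ and $I_M(g)<\infty$, then
$I_M(f)=I_M(f_\nu)$. If there is no such $g$, then $I_M(f)=+\infty$.
\end{enumerate}
\item $\{\Lambda_n\}$ satisfies the LDP in $\XL$ with rate function
$I_M\circ\Lop^{-1}$.
\item $\{J_n\}$ satisfies the LDP in $\XJ$ with rate function
$I_M\circ\Lop^{-1}\circ\Jop^{-1}$.
\item $\{I_n\}$ satisfies the LDP in $\XI$ with rate function
$I_M\circ\Lop^{-1}\circ\LF^{-1}$.
\end{enumerate}
\end{theorem}

In \cite[Corollary 3.1]{DW} weak laws are deduced from the LDP. In our
argument consistency comes first, and it holds almost surely.

\begin{corollary}[Strong laws]
\label{cor:slln}
With $\Lambda_\mu=\log f_\mu$, the estimates $M_n$, $\Lambda_n$, $J_n$
and $I_n$ converge almost surely to $f_\mu$, $\Lambda_\mu$,
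$\Jop(\Lambda_\mu)$ and $\LF(\Lambda_\mu)$, respectively.
\end{corollary}

Sections \ref{sec:mgf} and \ref{sec:char} set out the steps, and Section
\ref{sec:proofs} contains their proofs.

\section{MGF Estimation}
\label{sec:mgf}

We need only the basic properties of relative entropy
\cite[Section 1.4]{DE}. The function $H(\cdot|\mu)$ is convex and has
compact level sets, and $H(\nu^{\otimes n}|\mu^{\otimes n})=nH(\nu|\mu)$.
For laws $Q,R$ on $\R^n$ and measurable $\phi\geq0$,
\begin{align}
\label{eq:DV}
\int\phi\,dQ\leq H(Q|R)+\log\int e^\phi\,dR.
\end{align}
From Sanov's theorem \cite[Theorem 6.2.10]{DZ} we take the upper bound:
for every weakly closed set $C$,
\begin{align}
\label{eq:sanov}
\limsup_{n\to\infty}\frac1n\log P(L_n\in C)\leq-\inf_{\nu\in C}H(\nu|\mu).
\end{align}

\subsection{The upper bound}

The first lemma is our substitute for continuity of $\nu\mapsto f_\nu$.

\begin{lemma}[Limits are restrictions]
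\label{lem:limits}
Suppose that $\nu_n\to\nu$ weakly and that $f_n$ is a restriction of
$f_{\nu_n}$. Then a subsequence of $\{f_n\}$ converges in $\taw$ to a
restriction of $f_\nu$.
\end{lemma}

The second says that no part of $\Gamma$ can be lost from the domain at
finite cost.

\begin{lemma}[Finiteness on $\Gamma$]
\label{lem:K}
For each $c\geq0$ there is a closed set $K_c\subset\XM$, whose members
are all finite on $\Gamma$, such that
\begin{align*}
\{f:I_M(f)\leq c\}\subset K_c
\quad\text{and}\quad
P(M_n\notin K_c)\leq e^{-nc}\ \text{ for all }n.
\end{align*}
In particular, $I_M(f)<\infty$ implies $\Gamma\subset\D_f$.
\end{lemma}

\begin{proposition}[Upper bound and compact level sets]
\label{prop:upper}
The LDP upper bound holds for $\{M_n\}$ and $I_M$, and the level sets of
$I_M$ are compact.
\end{proposition}

\subsection{The lower bound}

A true MGF $f_\nu$ is reached by sampling from $\nu$ in place of $\mu$.

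\begin{lemma}[Consistency]
\label{lem:slln}
If the observations are i.i.d.\ with law $\nu$, then $M_n\to f_\nu$ in
$\taw$ almost surely.
\end{lemma}

To reach a restriction of $f_\nu$, we mix into $\nu$ a small amount of
the following measure.

\begin{lemma}[A law with prescribed domain]
\label{lem:kappa}
For every closed interval $[\alpha,\beta]\supset\Gamma$ there is a law
$\kappa$ with $H(\kappa|\mu)<\infty$ and $\D_{f_\kappa}=[\alpha,\beta]$.
\end{lemma}

\begin{proposition}[Lower bound]
\label{prop:lower}
The LDP lower bound holds for $\{M_n\}$ and $I_M$.
\end{proposition}

\subsection{The other estimators}

\begin{lemma}[Continuity of $\Lop$, $\Jop$ and $\LF$]
\label{lem:cont}
The maps $\Lop:\XM\to\XL$, $\Jop:\XL\to\XJ$ and $\LF:\XL\to\XI$ are
continuous bijections.
\end{lemma}

\section{Characterizing the Rate Function}
\label{sec:char}

The remaining assertions about $I_M$ are read off from \eqref{eq:rate}
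with the help of Lemmas \ref{lem:K} and \ref{lem:kappa}.

\begin{proposition}[Convexity and values of $I_M$]
\label{prop:char}
The function $I_M$ is convex and satisfies (a), (b) and (c) of Theorem
\ref{thm:main}.
\end{proposition}

\section{Examples}

Equation \eqref{eq:rate} leaves only $\Gamma$ to be computed. For
compactly supported $\mu$ we have $\Gamma=\R$, so only true MGFs can have
finite rate. For a non-degenerate normal law $\Gamma=\{0\}$, so every
restriction of $f_\mu$ has rate zero. An exponential law has
$\Gamma=(-\infty,0]$, and the law on $(0,\infty)$ with density
proportional to $\exp(-e^{bx})$, $b>0$, has $\Gamma=(-\infty,b]$. These
agree with the intervals $[\alpha_0,\beta_0]$ in \cite[Section 6]{DW}.

\section{Proofs}
\label{sec:proofs}

\subsection{Section \ref{sec:mgf}}

\begin{proof}[{\bf Lemma \ref{lem:limits}. Limits are restrictions}]
By Skorokhod's representation theorem, take $Y_n\to Y$ almost surely with
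laws $\nu_n$ and $\nu$. Fatou's lemma gives
\begin{align}
\label{eq:fatou}
\liminf_n f_{\nu_n}(\theta_n)\geq f_\nu(\theta)
\quad\text{whenever }\theta_n\to\theta.
\end{align}
By (T1), pass to a subsequence along which $f_n\to f$, with $f$ convex
and lsc. Then $f(0)\leq1$ by (E1). Fix $\theta$, and use (E1) and (E2) to
choose $\theta_n\to\theta$ with $f_n(\theta_n)\to f(\theta)$. Since
$f_n\geq f_{\nu_n}$, \eqref{eq:fatou} shows that
$f(\theta)\geq f_\nu(\theta)>0$.

Now suppose that $f(\theta)<\infty$ and let $0<t<1$. For large $n$ the
interval $\D_{f_n}$ contains $\theta_n$ and $0$, and hence $t\theta_n$.
For these $n$ the means $Ee^{\theta_nY_n}=f_n(\theta_n)$ are bounded. The
variables $e^{t\theta_nY_n}$ are thus bounded in $L^{1/t}$, and so are
uniformly integrable. By (E1),
\begin{align*}
f(t\theta)\leq\liminf_n f_n(t\theta_n)
=\lim_n Ee^{t\theta_nY_n}=f_\nu(t\theta).
\end{align*}
Letting $t\uparrow1$ and using \eqref{eq:radial} gives
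$f(\theta)\leq f_\nu(\theta)$. Hence $f=f_\nu$ on $\D_f$.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:K}. Finiteness on $\Gamma$}]
Choose a sequence $\gamma_1,\gamma_2,\ldots$, with repetition allowed,
whose convex hull is $\Gamma$. By dominated convergence there are
$\lambda_j>0$ with $E\exp(\lambda_je^{\gamma_jX_1})\leq e$. Set
\begin{align*}
K_c=\{f\in\XM:\lambda_jf(\gamma_j)\leq c+j+1\text{ for all }j\geq1\}.
\end{align*}
This set is closed by (E1), and its members are finite on $\Gamma$ by
convexity. If $f=f_\nu$ on $\Gamma$, then \eqref{eq:DV} with
$\phi(x)=\lambda_je^{\gamma_jx}$ gives
$\lambda_jf(\gamma_j)\leq H(\nu|\mu)+1$. Therefore
$\lambda_jf(\gamma_j)\leq I_M(f)+1$, and $I_M(f)\leq c$ implies
$f\in K_c$. Finally, by Markov's inequality and independence,
\begin{align*}
P(M_n\notin K_c)
\leq\sum_{j\geq1}e^{-n(c+j+1)}\,E e^{n\lambda_jM_n(\gamma_j)}
\leq\sum_{j\geq1}e^{-n(c+j)}\leq e^{-nc}.
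\end{align*}
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:upper}. Upper bound and compact level sets}]
Members of $K_c$ have $\Gamma\subset\D_f$, so by \eqref{eq:rate}
\begin{align}
\label{eq:onK}
I_M(f)\leq H(\nu|\mu)
\quad\text{whenever }f\in K_c\text{ is a restriction of }f_\nu.
\end{align}
Let $F\subset\XM$ be closed, let $c>0$, and let $C$ be the weak closure
of $\{\nu:f_\nu\in F\cap K_c\}$. For each $\nu\in C$, Lemma
\ref{lem:limits} produces a restriction of $f_\nu$ in the closed set
$F\cap K_c$. Hence $H(\nu|\mu)\geq\inf_FI_M$ by \eqref{eq:onK}. As
\begin{align*}
P(M_n\in F)\leq P(L_n\in C)+e^{-nc},
\end{align*}
Sanov's bound \eqref{eq:sanov} yields
$\limsup_n n^{-1}\log P(M_n\in F)\leq-\min(\inf_FI_M,\,c)$. Now let
$c\to\infty$.

For the level sets, let $c\geq0$ and $I_M(f_n)\leq c$. Then $f_n\in K_c$,
and $f_n$ is a restriction of some $f_{\nu_n}$ with
$H(\nu_n|\mu)\leq c+1/n$. Along a subsequence $\nu_n\to\nu$ with
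$H(\nu|\mu)\leq c$. By Lemma \ref{lem:limits}, along a further
subsequence $f_n\to f$, where $f\in K_c$ is a restriction of $f_\nu$.
Then $I_M(f)\leq c$ by \eqref{eq:onK}. The level sets are thus compact,
and in particular $I_M$ is lsc.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:slln}. Consistency}]
By the strong law of large numbers, almost surely $L_n\to\nu$ weakly and
$M_n(s)\to f_\nu(s)\in(0,\infty]$ for all rational $s$. On this event
(E1) is \eqref{eq:fatou}. For (E2), take rationals $s_k\to\theta$ in the
segment from $0$ to $\theta$. Then \eqref{eq:diag} holds by
\eqref{eq:radial}.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:kappa}. A law with prescribed domain}]
It is enough to find a law $\kappa_+$ of finite relative entropy whose
MGF has domain $(-\infty,\beta]$. Reflection then gives $\kappa_-$ with
domain $[\alpha,\infty)$, and $\kappa=(\kappa_++\kappa_-)/2$ is as
required. If $\beta=\infty$, let $\kappa_+$ be $\mu$ conditioned on a
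bounded interval of positive mass.

Suppose that $\beta<\infty$, and write $B_m=[m,m+1)$. For each
$\gamma>\beta$ there are infinitely many positive integers $m$ with
\begin{align}
\label{eq:tail}
\mu(B_m)\geq\exp(-e^{\gamma m}).
\end{align}
Otherwise, with $\lambda=e^{-\gamma}/2$, we would have
$\int_{B_m}\exp(\lambda e^{\gamma x})\,\mu(dx)\leq\exp(-e^{\gamma m}/2)$
for all large $m$. As $\gamma>0$, these bounds are summable and the
integrand is bounded on every left half-line. That would put $\gamma$ in
$\Gamma$.

Let $\beta_k=\beta+1/k$, and choose integers $1\leq m_1<m_2<\cdots$ such
that \eqref{eq:tail} holds for $(\gamma,m)=(\beta_k,m_k)$. Define
\begin{align*}
\kappa_+=\sum_{k\geq1}p_k\,\mu(\,\cdot\,|B_{m_k}),
\qquad p_k=a\,k^{-2}e^{-\beta_km_k},
\end{align*}
where $a>0$ makes the $p_k$ sum to one. By \eqref{eq:tail} and
$p_k\leq1$,
\begin{align*}
H(\kappa_+|\mu)=\sum_kp_k\log\frac{p_k}{\mu(B_{m_k})}
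\leq\sum_kp_ke^{\beta_km_k}=a\sum_kk^{-2}<\infty.
\end{align*}
Moreover, $f_{\kappa_+}(\theta)$ is within a factor $e^{|\theta|}$ of
$a\sum_kk^{-2}e^{(\theta-\beta_k)m_k}$. This series converges if
$\theta\leq\beta$. If $\theta>\beta$, its terms tend to infinity because
$m_k\geq k$.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:lower}. Lower bound}]
Let $G\subset\XM$ be open and put
$\ell=\liminf_nn^{-1}\log P(M_n\in G)$. We first show that
\begin{align}
\label{eq:tilt}
\ell\geq-H(\nu|\mu)\quad\text{whenever }f_\nu\in G.
\end{align}
We may assume that $H(\nu|\mu)<\infty$. Let $A_n\subset\R^n$ be the set
of samples whose empirical MGF lies in $G$, and let
$r_n=\mu^{\otimes n}(A_n)=P(M_n\in G)$. Lemma \ref{lem:slln} gives
$\nu^{\otimes n}(A_n)\to1$. As $\nu\ll\mu$, it follows that $r_n>0$ for
large $n$. Taking $\phi=\log(1/r_n)\mathbf 1_{A_n}$ in \eqref{eq:DV}, we get
\begin{align*}
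\nu^{\otimes n}(A_n)\log(1/r_n)\leq nH(\nu|\mu)+\log2,
\end{align*}
which proves \eqref{eq:tilt}.

Now let $f\in G$ have $I_M(f)<\infty$, and let $\nu$ be any measure in
the infimum \eqref{eq:rate}. By Lemma \ref{lem:K},
$\Gamma\subset\D_f$. Lemma \ref{lem:kappa} therefore supplies $\kappa$
with $H(\kappa|\mu)<\infty$ and $\D_{f_\kappa}=\overline{\D_f}$. For
$0<t<1$ put $\nu_t=(1-t)\nu+t\kappa$. Then
\begin{align*}
f_{\nu_t}=(1-t)f+tf_\kappa\quad\text{on all of }\R,
\end{align*}
because $f=f_\nu$ on $\overline{\D_f}$ and both sides are infinite
elsewhere. As $t\downarrow0$ these functions converge pointwise to $f$,
which gives (E2). They dominate $(1-t)f$, with $f$ lsc, which gives (E1).
So $f_{\nu_t}\in G$ for small $t$, and by \eqref{eq:tilt} and convexity
\begin{align*}
\ell\geq-(1-t)H(\nu|\mu)-tH(\kappa|\mu).
\end{align*}
Letting $t\downarrow0$ and optimizing over $\nu$ gives $\ell\geq-I_M(f)$.
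\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:cont}. Continuity of $\Lop$, $\Jop$ and $\LF$}]
All three maps are onto by definition. For $\LF$ the claim is (T3). The
logarithm is an increasing homeomorphism from $[0,\infty]$ to
$[-\infty,\infty]$, so it preserves (E1) and (E2). This deals with $\Lop$.

Each $g\in\XL$ is convex with $g(0)=0$, so $h=\Jop(g)$ is non-decreasing
on $\R$. Its lsc regularization is the left limit $h(\theta-)$. This
determines $h$ off a countable set, and hence determines $g$ by
\eqref{eq:radial}. Thus distinct elements of $\XL$ give distinct closed
epigraphs.

Let $g_n\to g$ in $\XL$ and $h_n=\Jop(g_n)$. By (T2), $h_n(s)\to h(s)$
for all $s$ outside a set of at most three points. Given $\theta$, take
$s_k<\theta$ outside that set with $s_k\uparrow\theta$. Then
$\lim_k\lim_nh_n(s_k)=h(\theta-)$, which is \eqref{eq:diag} for the
regularization. If $\theta_n\to\theta$, monotonicity gives
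$\liminf_nh_n(\theta_n)\geq h(s_k)$ for each $k$, and (E1) follows on
letting $k\to\infty$.
\end{proof}

\subsection{Section \ref{sec:char}}

\begin{proof}[{\bf Proposition \ref{prop:char}. Convexity and values of $I_M$}]
Let $f$ and $g$ be restrictions of $f_\nu$ and $f_{\nu'}$, and let
$0<t<1$. Then $tf+(1-t)g$ is a restriction of the MGF of
$t\nu+(1-t)\nu'$, with domain $\D_f\cap\D_g$. If $f$ and $g$ have finite
rate, this domain contains $\Gamma$ by Lemma \ref{lem:K}. Convexity of
$I_M$ now follows from \eqref{eq:rate} and convexity of $H(\cdot|\mu)$.

(a) A law is determined by its MGF on any non-empty open interval where
that MGF is finite. Indeed, an exponential tilt reduces this to the
classical case of an interval around $0$ \cite[Section 30]{Bill}. So
$\nu$ is the only measure in the infimum that defines $I_M(f_\nu)$.

(b) By \eqref{eq:rate}, $I_M(f)\leq\inf\{H(\nu|\mu):f_\nu=f\}$, so there
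is nothing more to prove if $I_M(f)=\infty$. Otherwise $\Gamma=\{0\}$ by
Lemma \ref{lem:K}, and Lemma \ref{lem:kappa} gives $\kappa$ of finite
relative entropy with $f_\kappa=f$. For $0<t<1$ the law
$(1-t)\mu+t\kappa$ also has MGF $f$, and its relative entropy is at most
$tH(\kappa|\mu)$. Both sides of (b) are therefore zero.

(c) The element of $\XM$ with domain $\{0\}$ is the MGF of the Cauchy
law, so $\D_f$ has non-empty interior. If a MGF $g$ as described exists,
then Lemma \ref{lem:K} gives $\Gamma\subset\D_g\subset\overline{\D_f}$.
Since $f=f_\nu$ on $\overline{\D_f}$, the measure $\nu$ appears in
\eqref{eq:rate}, and as in (a) no other does. Thus
$I_M(f)=H(\nu|\mu)=I_M(f_\nu)$. Conversely, if $I_M(f)<\infty$, then
$\Gamma\subset\D_f$. Lemma \ref{lem:kappa} then provides a MGF
$g=f_\kappa$ with $\D_g=\overline{\D_f}$ and
$I_M(g)\leq H(\kappa|\mu)<\infty$.
\end{proof}

\subsection{Section \ref{sec:main}}

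\begin{proof}[{\bf Theorem \ref{thm:main}. LDP for the four estimators}]
Part 1 consists of Propositions \ref{prop:upper}, \ref{prop:lower} and
\ref{prop:char}. By the contraction principle \cite[Theorem 4.2.1]{DZ}, a
continuous bijection $\Phi$ between Hausdorff spaces carries a LDP with
rate function $I$ to a LDP with rate function $I\circ\Phi^{-1}$. Parts 2,
3 and 4 thus follow from Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[{\bf Corollary \ref{cor:slln}. Strong laws}]
Apply Lemma \ref{lem:slln} with $\nu=\mu$, and then Lemma \ref{lem:cont}.
\end{proof}

\end{document}
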